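# Covariance operators and elliptic fractional powers: a short proof by Green's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovács, Lang and Petersson gave conditions on a covariance kernel under which its integral operator, composed with fractional powers of a Dirichlet or Neumann elliptic operator, is trace class, Hilbert–Schmidt or in a Schatten class. We derive all of these theorems, including their endpoint cases, from one inequality for spectral tails, which follows from Green's formula. The proof needs no characterization of fractional domains, no interpolation theory, no Mercer expansion and no singular-value estimates for Sobolev embeddings.

## 1. The theorems

### Setting

Let $D\subset\mathbb R^d$ be a bounded Lipschitz domain. Let $A\in C^1(\bar D;\mathbb R^{d\times d})$ be symmetric and uniformly positive definite, and let $0\le c\in L^\infty(D)$. With $\nu$ the outer normal, put
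$$Lu=-\operatorname{div}(A\nabla u)+cu,\qquad a(u,w)=\int_D (A\nabla u\cdot\nabla w+cuw),\qquad \partial_Au=\nu\cdot A\nabla u .$$
We treat both boundary conditions at once.

| | form domain $V$ | $Bu$ | order $m$ of $B$ | $b=m+\frac12$ | further assumption |
|---|---|---|---|---|---|
| Dirichlet | $H_0^1(D)$ | trace of $u$ | $0$ | $1/2$ | $D$ convex or $C^2$ |
| Neumann | $H^1(D)$ | $\partial_Au$ | $1$ | $3/2$ | $c\ge c_0>0$ |

Let $\Lambda$ be the self-adjoint operator on $L^2(D)$ defined by $a$ on $V$. It has eigenvalues $\lambda_j>0$ and an orthonormal eigenbasis $(e_j)$.

Let $q$ be a continuous, symmetric, positive semidefinite kernel on $\bar D\times\bar D$, and let $Q$ be its integral operator. We write $\Lambda^{r/2}Q\Lambda^{s/2}\in\mathcal L_p$ if this product is defined on the span of the $e_j$ and extends to an operator with $p$-summable singular values. The boundary condition for the kernel is
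$$Bq(\cdot,y)=0\quad\text{a.e. on }\partial D,\ \text{for every }y\in D. \tag{BC}$$

For $\gamma=k+\theta$ with $k\in\mathbb N_0$ and $0<\theta\le1$, write $\mathrm{Lip}^\gamma$ for the Hölder space $C^{k,\theta}(\bar D)$. We use two smoothness conditions on kernels.

* A continuous kernel $\kappa$ satisfies $(H_\mu)$, for $0<\mu\le1$, if $\operatorname{ess\,sup}_z\|\kappa(z,\cdot)\|_{\mathrm{Lip}^\mu}<\infty$. For $1<\mu\le2$, the condition is that $\kappa$ is differentiable in its first variable and $\operatorname{ess\,sup}_z\|\nabla_z\kappa(z,\cdot)\|_{\mathrm{Lip}^{\mu-1}}<\infty$.
* The kernel $q$ satisfies $(D_n)$ if, for $|\alpha|\le n$, the derivatives $q_\alpha=\partial_x^\alpha\partial_y^\alpha q$ exist in $D\times D$ and extend continuously to $\bar D\times\bar D$.

**Theorem 1.** Let $r\ge0$, and assume (BC) if $r\ge b$. Then
$$\|\Lambda^{r/2}Q\Lambda^{r/2}\|_{\mathcal L_1}=\|\Lambda^{r/2}Q^{1/2}\|_{\mathcal L_2}^2<\infty \tag{1}$$
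in each of the following cases:

* (a) $q$ satisfies $(H_\mu)$ and $r<\mu/2$;
* (b) $q$ satisfies $(D_n)$ with $n\in\{1,2\}$, and $r\le n$;
* (c) $q$ satisfies $(D_1)$, each $q_\alpha$ with $|\alpha|=1$ satisfies $(H_\mu)$, and $r<1+\mu/2$.

**Theorem 2.** Suppose $\operatorname{ess\,sup}_y\|q(\cdot,y)\|_{\mathrm{Lip}^\gamma}<\infty$. Let $r,s\in[0,2]$ satisfy $r+s<\gamma$, or $r+s\le\gamma$ if $\gamma$ is an integer. Assume (BC) if $\max(r,s)\ge b$. Then $\Lambda^{r/2}Q\Lambda^{s/2}\in\mathcal L_2$.

**Theorem 3.** Suppose $q(x,y)=\varphi(x-y)$, where $\varphi\in C(\mathbb R^d)\cap L^1(\mathbb R^d)$ is real and even, and $0\le\hat\varphi(\xi)\le C(1+|\xi|^2)^{-\tau}$ with $\tau>d/2$. If $0<p<\infty$, $r,s\in[0,b)$ and $r+s<2\tau-d/p$, then $\Lambda^{r/2}Q\Lambda^{s/2}\in\mathcal L_p$. In particular, (1) holds for $0\le r<\min(b,\tau-d/2)$.

### Previous work

On convex domains these theorems are due to Kovács, Lang and Petersson [KLP], apart from the small extensions listed below.

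* Theorem 1 contains their Theorems 3.1 and 3.3. Case (a), with $\mu=\sigma$ or $1+\sigma$, gives their items (i) and (ii). Case (b) gives (iii) and (vi), and case (c) gives (iv) and (v).
* Theorem 2, with $\gamma=k+\sigma$, contains their Theorems 3.4 and 3.6.
* Theorem 3 contains their Theorem 4.2 and Corollary 4.4.

I know of no other proof of these results. Scheuerer [Sc], Steinwart [Sw], Henderson [He] and Rademacher [Ra] obtain related criteria in ordinary Sobolev spaces, without an elliptic operator or boundary conditions.

### What is new

The contribution is the proof, which makes the following replacements.

| Task | In [KLP] | Here |
|---|---|---|
| Relate $\Lambda^{r/2}$ to smoothness | Identification of its domain with a fractional Sobolev space with boundary conditions [Y, Theorems 16.9, 16.13] | Green's formula (Lemma 4) |
| Trace bounds | Mercer's theorem, identification of the range of $Q^{1/2}$, derivative reproducing formulas, and case-by-case Slobodeckij integrals | One tail estimate for one Hilbert-valued function |
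| Put powers on both sides of $Q$ | Lemmas 2.1–2.2: complexification, negative-order spaces and interpolation of Schatten classes | $x^ry^s\le x^{r+s}+y^{r+s}$ |
| Schatten bounds | Lemma 2.3, based on Triebel's theorem on singular values of Sobolev embeddings | A diagonal matrix |

The proof also gives slightly more than the statements in [KLP]. The Neumann results hold on every bounded Lipschitz domain, the exponents $1/2$ and $3/2$ need not be excluded in Theorems 1 and 2, and $p<1$ is allowed.

The individual devices are classical. Measuring smoothness by spectral tails comes from approximation theory, and gluing Taylor polynomials goes back to Whitney. Factoring a kernel and differentiating in mean square go back to Kolmogorov and Loève. The increment computation (7) also appears in [KLP]. Lemma 7 is one inclusion in the known description of fractional domains [F, Y], and we prove it directly.

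### Standard facts used

Write $\|\cdot\|$ for $L^2$ norms and $\|\cdot\|_\partial$ for the norm of $L^2(\partial D)$.

**(F1) Green's formula and the trace inequality** [G, Theorems 1.5.3.1, 1.5.1.10]. For $v\in H^2(D)$ and $w\in H^1(D)$,
$$a(v,w)=\langle Lv,w\rangle+\int_{\partial D}w\,\partial_Av,\qquad \|w\|_\partial^2\lesssim\|w\|\,\|w\|_{H^1}.$$

**(F2) Dirichlet regularity** [G, Theorems 3.2.1.2, 2.2.2.3]. In the Dirichlet case, $\|\Lambda^{-1}g\|_{H^2}\lesssim\|g\|$.

**(F3) Extension** [St, Chapter VI, Theorem 5]. There is one linear extension operator that is bounded $H^n(D)\to H^n(\mathbb R^d)$ for every integer $n\ge0$. This is needed only for Theorem 2.

Any $x,z\in D$ are joined in $D$ by a path of length $\lesssim|x-z|$. Hence the usual mean value and Taylor estimates hold on $D$, up to constants.

## 2. The tail inequality

In Sections 2 and 3, functions may take values in a separable real Hilbert space with norm $|\cdot|$. Operators act on each coordinate. Put
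$$|u|_r^2=\sum_j\lambda_j^r\Big|\int_Du\,e_j\Big|^2\in[0,\infty].$$
When finite, this is $\|\Lambda^{r/2}u\|^2$.

The letters $M,N$ range over $1,2,4,\dots$. Let $P_N$ be the orthogonal projection onto the modes with $\lambda_j\ge N^2$. For $r\ge0$ we have $\lambda^r\lesssim1+\sum_{N^2\le\lambda}N^{2r}$, so
$$|u|_r^2\lesssim\|u\|^2+\sum_NN^{2r}\|P_Nu\|^2. \tag{2}$$

Integer orders are immediate:
$$|u|_n\lesssim\|u\|_{H^n}\qquad\text{for } n\in\{1,2\},\ u\in H^n,\ \text{provided } Bu=0\text{ if }n>b. \tag{3}$$
Indeed, $|u|_1^2=a(u,u)$ on $V$, and (F1) gives $\Lambda u=Lu$ when $u\in H^2$ and $Bu=0$.

**Lemma 4.** For all $u\in L^2(D)$ and $v\in H^2(D)$,
$$\|P_Nu\|\lesssim\|u-v\|+N^{-2}\|v\|_{H^2}+N^{-b}\|Bv\|_\partial .$$

*Proof.* Since $P_N$ is a contraction, we may take $u=v$. We may take $v$ scalar, because the squared inequality can be summed over coordinates.

Put $g=P_Nv$ and $w=\Lambda^{-1}g$. Then $\|w\|\le N^{-2}\|g\|$ and $\|w\|_{H^1}^2\lesssim\langle g,w\rangle\le N^{-2}\|g\|^2$. Green's formula gives
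$$\|g\|^2=\langle v,\Lambda w\rangle=\langle Lv,w\rangle+
\begin{cases}\ \ \int_{\partial D}w\,Bv&\text{(Neumann)},\\[2pt]
-\int_{\partial D}\partial_Aw\,Bv&\text{(Dirichlet)}.\end{cases}$$
The trace inequality gives $\|w\|_\partial\lesssim N^{-3/2}\|g\|$. In the Dirichlet case, applying it to $\nabla w$ and using (F2) gives $\|\partial_Aw\|_\partial\lesssim N^{-1/2}\|g\|$. Apply Cauchy–Schwarz and cancel $\|g\|$. ∎

The approximant $v$ does not have to satisfy the boundary condition. We can therefore use the most naive approximations available: Taylor polynomials in Section 3 and Fourier partial sums in Section 4.

## 3. Proof of Theorem 1

**Lemma 5.** Let $u\in\mathrm{Lip}^\gamma$, with $\gamma=k+\theta$. There are smooth functions $v_N$ such that, on $\bar D$,
$$|\partial^\alpha(v_N-u)|\lesssim N^{|\alpha|-\gamma}\quad(|\alpha|\le k),\qquad
|\partial^\alpha v_N|\lesssim N^{|\alpha|-\gamma}\quad(|\alpha|>k). \tag{4}$$
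The constants are proportional to $\|u\|_{\mathrm{Lip}^\gamma}$. In particular, $\|v_N\|_{H^n}\lesssim N^{n-\gamma}$ for integers $n\ge\gamma$.

*Proof.* Let $T_z$ be the Taylor polynomial of $u$ of degree $k$ at $z$. Take a partition of unity $\psi_\omega(x)=\psi(Nx-\omega)$, $\omega\in\mathbb Z^d$, with a fixed $\psi\in C_c^\infty$. Whenever $\operatorname{supp}\psi_\omega$ meets $D$, choose $z_\omega$ in the intersection. Set $v_N=\sum_\omega\psi_\omega T_{z_\omega}$, summing over these $\omega$.

Fix $x\in D$. On $D$ we have $v_N-T_x=\sum_\omega\psi_\omega(T_{z_\omega}-T_x)$. Only $O(1)$ terms contribute at $x$, and each has $|z_\omega-x|\lesssim1/N$. For these terms, $\partial^\beta(T_{z_\omega}-T_x)(x)$ is $O(N^{|\beta|-\gamma})$ by Taylor's estimate if $|\beta|\le k$, and is zero otherwise. Leibniz's rule gives $\partial^\alpha(v_N-T_x)(x)=O(N^{|\alpha|-\gamma})$, which is (4). ∎

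**Proposition 6.** Let $u\in\mathrm{Lip}^\gamma$ and $0\le r<\gamma\le2$. Assume $Bu=0$ if $r\ge b$. Then $|u|_r<\infty$.

*Proof.* Lemmas 4 and 5 give
$$\|P_Nu\|\lesssim N^{-\gamma}+N^{-b}\|Bv_N\|_\partial. \tag{5}$$
By (4), $\|Bv_N\|_\partial\lesssim1+N^{m-\gamma}$, so $\|P_Nu\|\lesssim N^{-\min(\gamma,b)}$. This makes (2) finite if $r<b$.

If $r\ge b$, then $k\ge m$ and $\|Bv_N\|_\partial=\|B(v_N-u)\|_\partial\lesssim N^{m-\gamma}$. So (5) gives $\|P_Nu\|\lesssim N^{-\gamma}$, and (2) is again finite. ∎

*Proof of Theorem 1.* Give the span of formal symbols $\Phi(x)$, $x\in\bar D$, the semidefinite inner product $\langle\Phi(x),\Phi(y)\rangle=q(x,y)$. Divide by the null vectors and complete. This produces a continuous map $\Phi$ into a separable Hilbert space, and its values span a dense subspace. By Parseval's identity,
$$\sum_i|Q^{1/2}e_i|_r^2=\sum_j\lambda_j^r\langle Qe_j,e_j\rangle=|\Phi|_r^2. \tag{6}$$
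If this is finite, then $X=\Lambda^{r/2}Q^{1/2}$ is Hilbert–Schmidt and $\Lambda^{r/2}Q\Lambda^{r/2}$ extends to $XX^*$, which gives (1). It remains to read off the properties of $\Phi$.

*Increments.* If $\kappa(x,y)=\langle\Psi(x),\Psi(y)\rangle$, then
$$|\Psi(x)-\Psi(y)|^2=g(x)-g(y),\qquad g=\kappa(\cdot,x)-\kappa(\cdot,y). \tag{7}$$
Suppose $\kappa$ satisfies $(H_\mu)$. If $\mu\le1$, then $|g|\lesssim|x-y|^\mu$ almost everywhere, and hence everywhere. If $\mu>1$, then $|\nabla g|\lesssim|x-y|^{\mu-1}$ almost everywhere, so $g$ has Lipschitz constant $\lesssim|x-y|^{\mu-1}$. (An a.e. bound suffices, because on a line an everywhere differentiable function with integrable derivative is absolutely continuous.) In both cases $\Psi\in\mathrm{Lip}^{\mu/2}$.

*Derivatives.* Assume $(D_n)$, and let $|\alpha|\le n$ and $x,y\in D$. Let $\delta_h^\alpha$ be the product of $|\alpha|$ first-order difference quotients corresponding to $\partial^\alpha$, with independent steps. By repeated use of the mean value theorem,
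$$\langle\delta_h^\alpha\Phi(x),\delta_{h'}^\alpha\Phi(y)\rangle\to q_\alpha(x,y)\qquad(h,h'\to0).$$
Taking $y=x$ and expanding the square shows that $|\delta_h^\alpha\Phi(x)-\delta_{h'}^\alpha\Phi(x)|\to0$. So the quotients converge. Sending the steps to zero one at a time shows that $\partial^\alpha\Phi$ exists, and
$$\langle\partial^\alpha\Phi(x),\partial^\alpha\Phi(y)\rangle=q_\alpha(x,y).$$
By (7), $\partial^\alpha\Phi$ is uniformly continuous. Thus $\Phi\in C^n(\bar D)$.

It follows that $\Phi\in\mathrm{Lip}^\gamma$, with $\gamma=\mu/2$ in case (a), $\gamma=n$ in case (b), and $\gamma=1+\mu/2$ in case (c).

*Boundary values.* If $r\ge b$, then $\Phi\in C^m(\bar D)$, and (BC) says that $\langle B\Phi(x),\Phi(y)\rangle=0$ for almost every $x\in\partial D$. Letting $y$ run through a countable dense set gives $B\Phi=0$.

Now $|\Phi|_r<\infty$ follows from Proposition 6 if $r<\gamma$, and from (3) at the endpoint $r=n$ of case (b). ∎

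## 4. Proofs of Theorems 2 and 3

Choose an open cube centred at $0$ that contains $\bar D$ and $\bar D-\bar D$. Identify opposite faces to obtain a torus $\mathbb T$, and let $R$ denote restriction from $\mathbb T$ to $D$.

Let $(f_\xi)$ be the real orthonormal basis of sines and cosines on $\mathbb T$, indexed by the frequency lattice. Put
$$\langle\xi\rangle=(1+|\xi|^2)^{1/2},\qquad Gf_\xi=\langle\xi\rangle f_\xi,\qquad \|u\|_{H^\rho(\mathbb T)}=\|G^\rho u\|.$$

Let $u_M$ be the part of $u$ with $M\le\langle\xi\rangle<2M$. Then $\|u_M\|_{H^n}\lesssim M^n\|u_M\|$, so the trace inequality gives $\|Bu_M\|_\partial\lesssim M^b\|u_M\|$. Hence, for $\rho>b$, the formula $Bu=\sum_MBu_M$ defines a bounded map $H^\rho(\mathbb T)\to L^2(\partial D)$. It agrees with the original $B$ on $H^2(\mathbb T)$.

**Lemma 7.** Let $r\in[0,2]\setminus\{b\}$ and $u\in H^r(\mathbb T)$. Assume $Bu=0$ if $r>b$. Then $|Ru|_r\lesssim\|u\|_{H^r(\mathbb T)}$.

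*Proof.* The case $r=0$ is trivial, and $r=2$ is (3). Otherwise put $\varepsilon_M=M^r\|u_M\|$ and apply Lemma 4 with $v=\sum_{M\le N}u_M$:
$$N^r\|P_NRu\|\lesssim\sum_{M>N}\Big(\frac NM\Big)^{r}\varepsilon_M+\sum_{M\le N}\Big(\frac MN\Big)^{2-r}\varepsilon_M+{\sum_M}'\Big(\frac MN\Big)^{b-r}\varepsilon_M .$$
If $r<b$, the last sum runs over $M\le N$. If $r>b$, we let it run over $M>N$, using $Bv=-\sum_{M>N}Bu_M$.

Every coefficient now decays geometrically in $|\log_2(M/N)|$. By Young's inequality for sequences, the right side has $\ell^2$ norm $\lesssim\|\varepsilon\|_{\ell^2}\le\|u\|_{H^r(\mathbb T)}$. Conclude by (2). ∎

### Proof of Theorem 3

Take an even smooth cutoff $\chi$, supported in the open cube and equal to $1$ on $\bar D-\bar D$. Let $K$ be convolution with $\chi\varphi$ on $\mathbb T$. Then $Q=RKR^*$.

The operator $K$ is diagonal in the basis $(f_\xi)$, and its eigenvalues are a constant times $(\hat\chi*\hat\varphi)(\xi)$. They are $O(\langle\xi\rangle^{-2\tau})$, because $\hat\chi$ decays rapidly and $\langle\xi-\eta\rangle^{-2\tau}\lesssim\langle\xi\rangle^{-2\tau}\langle\eta\rangle^{2\tau}$.

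For $0\le\rho<b$, Lemma 7 says that $J_\rho=\Lambda^{\rho/2}RG^{-\rho}$ is bounded. On the span of the $e_j$,
$$\Lambda^{r/2}Q\Lambda^{s/2}=J_r\,(G^{r+s}K)\,J_s^* .$$
The middle factor is diagonal with entries $O(\langle\xi\rangle^{r+s-2\tau})$. These are $p$-summable because $p(2\tau-r-s)>d$. So the product lies in $\mathcal L_p$. For $p=1$ and $r=s$, its trace is the sum (6), and (1) follows. ∎

### Proof of Theorem 2

Multiplying the extension in (F3) by a cutoff gives an operator $E$ with $RE=I$ that is bounded $H^n(D)\to H^n(\mathbb T)$ for all integers $n\ge0$. Put $t=r+s$, and suppose for now that $r,s\ne b$.

*Step 1: extension of Hölder functions.* We claim that, for $u\in\mathrm{Lip}^\gamma$,
$$\|Eu\|_{H^t(\mathbb T)}\lesssim\|u\|_{\mathrm{Lip}^\gamma},\qquad\text{and}\quad BEu=Bu\ \text{ if }t>b. \tag{8}$$
By Lemma 5, $E(v_{2N}-v_N)$ is $O(N^{\rho-\gamma})$ in $H^\rho(\mathbb T)$ for $\rho=0$ and $\rho=k+1$. Hölder's inequality on the Fourier coefficients gives the same bound for intermediate $\rho$. Summing over $N$ shows that $Ev_N\to Eu$ in $H^\rho(\mathbb T)$ for every $\rho\in[0,\gamma)$, and gives the estimate in (8) when $t<\gamma$. When $t=\gamma$ is an integer, use $\mathrm{Lip}^\gamma\subset H^\gamma(D)$ instead. If $t>b$, take $\rho\in(b,\gamma)$ to get $BEu=\lim Bv_N=Bu$.

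*Step 2: smoothness in one variable.* By (8), the map $y\mapsto Eq(\cdot,y)$ is essentially bounded in $H^t(\mathbb T)$. It is measurable because its Fourier coefficients are continuous. Since
$$EQf=\int_Df(y)\,Eq(\cdot,y)\,dy,$$
the operator $EQ:L^2(D)\to H^t(\mathbb T)$ is Hilbert–Schmidt. Thus the symmetric matrix $Q_{\xi\eta}=\langle EQE^*f_\xi,f_\eta\rangle$, with $E^*$ the $L^2$ adjoint, satisfies
$$\sum_{\xi,\eta}\big(\langle\xi\rangle^{2t}+\langle\eta\rangle^{2t}\big)Q_{\xi\eta}^2<\infty. \tag{9}$$
If $\max(r,s)>b$, then (BC) and (8) also give $BEQ=0$. In all cases, Lemma 7 therefore yields
$$|Qf|_\rho\lesssim\|EQf\|_{H^\rho(\mathbb T)}\qquad(f\in L^2(D),\ \rho\in\{r,s\}).$$

*Step 3: both variables.* The squared Hilbert–Schmidt norm to be bounded is
$$S(r,s)=\sum_{i,j}\lambda_i^r\lambda_j^s\langle Qe_j,e_i\rangle^2.$$
Apply the last inequality of Step 2 twice, using $\langle EQe_j,f_\xi\rangle=\langle e_j,QE^*f_\xi\rangle$ in between:
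$$\begin{aligned}
S(r,s)=\sum_j\lambda_j^s|Qe_j|_r^2
&\lesssim\sum_{j,\xi}\lambda_j^s\langle\xi\rangle^{2r}\langle EQe_j,f_\xi\rangle^2\\
&=\sum_\xi\langle\xi\rangle^{2r}|QE^*f_\xi|_s^2
\lesssim\sum_{\xi,\eta}\langle\xi\rangle^{2r}\langle\eta\rangle^{2s}Q_{\xi\eta}^2 .
\end{aligned}$$
This is finite by (9), since $\langle\xi\rangle^{2r}\langle\eta\rangle^{2s}\le\langle\xi\rangle^{2t}+\langle\eta\rangle^{2t}$. That covers every case stated in [KLP].

Finally, suppose $r$ or $s$ equals $b$, so that (BC) holds. Choose $t'\ge r+s$ outside $\frac12+\mathbb Z$, with $t'<\gamma$ or $t'=\gamma\in\mathbb N$. No vertex of the polygon $\{(r',s')\in[0,2]^2:r'+s'\le t'\}$ has a coordinate equal to $b$, so $S$ is finite at every vertex. Since $S$ is a convex function, it is finite on the whole polygon. ∎
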